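\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cM}{{}_cM}
\newcommand{\cG}{{}_cG}
\newcommand{\rM}{{}^r\!M}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{A Short Proof of the Core Resolution Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the resolution theorem of Grove and Searle for smooth
compact transformation groups, including the facts about the core on which it
rests. It comes down to choosing a nearest point on one orbit and a farthest
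point on another.
\end{abstract}

\maketitle

A smooth action of a compact Lie group $G$ on a manifold $M$ with a single
orbit type $G/H$ can be rebuilt from the fixed points of $H$. If $N$ is the
normalizer of $H$, then $N/H$ acts freely on $M^H$, and $(x,gH)\mapsto gx$
identifies $M^H\times_{N/H}G/H$ with $M$.

When several orbit types occur, one takes for $H$ a principal isotropy group
and replaces $M^H$ by the \textit{core} $\cM$, the closure of the set of points
with isotropy group $H$. This reduction was studied by Skjelbred and Straume
\cite{SS}, and it has an algebraic counterpart due to Luna and Richardson
\cite{LR}. Grove and Searle \cite{GS} introduced the \textit{resolution}
$\rM=\cM\times_{N/H}G/H$. Their main theorem says that $\rM$ has the same
regular part, core and orbit space as $M$, computes its isotropy groups, and
decides where the map $\rM\to M$ is a submersion.

The proof in \cite{GS} obtains the smoothness of the core from Kleiner's lemma
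and an angle argument. It then uses a diameter bound for quotients of spheres,
an isometry of orbit spaces obtained by passing to closures, a dimension count
and a covering argument. The theorem was extended to proper actions in
\cite{Bi}, with the same proof for the resolution. Magata \cite{Ma} extended it
to the generalized sections of \cite{GOT}. He also identifies the orbit spaces
metrically, and he uses Jacobi fields and Weyl groups of polar representations
to compare the regular parts.

Our proof needs none of these steps. A nearest point on an $N$-orbit gives, at
each point of the core, a normal vector with isotropy group exactly $H$ (Lemma
\ref{l:near}). This one vector shows that the core is smooth, and, by the
conjugacy of principal isotropy groups in the slice, that it has the right
orbit space. What remains is a short lemma on representations, proved by taking
a farthest point on an orbit (Lemma \ref{l:far}). The theorem itself (Theorem
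\ref{t:main}) can then be read off.

These devices have a history. Lemma \ref{l:near} is a variant of
\cite[Lemma 5.2]{GOT}, stated there for representations and in \cite{Ma} for
manifolds. We let the foot of the perpendicular lie on the given orbit instead
of on a principal one, and we use the lemma to prove that the core is smooth.
Principal isotropy groups of slices serve a similar purpose for Stein manifolds
in \cite[Lemma 5.1]{KLS}. Extremizing a distance over an orbit is the idea of
Hunt's proof of the conjugacy of maximal tori \cite{Hu}. The contribution of
this note is the short route, not the statements. We assume only the three
textbook facts recalled below.

\section{The core and its slice representations}

Let $G$ be a compact Lie group, possibly disconnected, acting smoothly on a
closed connected manifold $M$, and fix an invariant Riemannian metric. We write
$\nu_x$ for the normal space at $x$ to the orbit $Gx$. The action of the
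isotropy group $G_x$ on $\nu_x$ is the \textit{slice representation}, and
$G_v\subset G_x$ is the isotropy group of $v\in\nu_x$. The value at $x$ of the
action field of $X\in\fg$ is $X\cdot x$, and $K^\circ$ is the identity
component of a group $K$. For the following see \cite[Chapters IV and VI]{Br} or
\cite[Chapter 3]{AB}.

\begin{itemize}
\item[(S)] \textit{Slice theorem.} For a small open ball $B\subset\nu_x$ about
$0$, the map $[g,v]\mapsto g\exp v$ is a $G$-diffeomorphism of $G\times_{G_x}B$
onto a neighborhood of $Gx$. Thus $G_{\exp tv}=G_v$ for $v\in\nu_x$ and small
$t\ne0$.

\item[(P)] \textit{Principal orbit theorem.} A smooth action of a compact Lie
group with connected orbit space has a unique conjugacy class of isotropy
groups, called \textit{principal}, such that every isotropy group contains a
member of the class. The points with principal isotropy form an open dense set,
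the \textit{regular part}. At these points the slice representation is trivial.

\item[(F)] \textit{Fixed point sets.} For a closed subgroup $H\subset G$, the
components of $M^H$ are open in $M^H$. They are closed totally geodesic
submanifolds of $M$, with tangent spaces $(T_xM)^H$.
\end{itemize}

Fix a principal isotropy group $H$, let $N$ be its normalizer in $G$, and put
$\cG=N/H$. Denote the regular part of $M$ by $M_o$. A compact Lie group is not
isomorphic to a proper closed subgroup of itself, as one sees by comparing
dimensions and numbers of components. Hence
\[
M_o^H:=M_o\cap M^H=\{x\in M\mid G_x=H\}.
\]
The \textit{core} $\cM$ is the closure of $M_o^H$. The group $N$ preserves
$M_o^H$, $\cM$ and $M^H$, and acts on them through the \textit{core group}
$\cG$.

We begin with the nearest point.

\begin{lemma}\label{l:near}
If the component of $M^H$ through $x$ contains a point $p\in M_o$, then $G_v=H$
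for some $v\in\nu_x$.
\end{lemma}

\begin{proof}
Choose a shortest path in $M^H$ from $Nx$ to $p$, and translate it by an
element of $N$ so that it starts at $x$. By (F) and the first variation
formula, we get a geodesic $c:[0,1]\to M$, possibly constant, whose initial
vector $v$ is fixed by $H$ and orthogonal to $Nx$, and with $c(1)\in Np$. Since
$G_v$ fixes $c$ pointwise,
\[
H\subset G_v\subset G_{c(1)}=H.
\]
To see that $v\in\nu_x$, let $X\in\fg$ and form the average
$\bar X=\int_H\Ad_hX\,dh$. Its one-parameter group commutes with $H$, and so
lies in $N$. As $H$ fixes $x$ and $v$, we get
$\langle v,X\cdot x\rangle=\langle v,\bar X\cdot x\rangle=0$.
\end{proof}

\begin{proposition}\label{p:core}
The core is the union of the components of $M^H$ that meet $M_o$, so it is a
closed submanifold with $T_x(\cM)=(T_xM)^H$. At every $x\in\cM$, the group $H$
is a principal isotropy group of the slice representation.
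\end{proposition}

\begin{proof}
The union in question is closed and contains $M_o^H$, hence $\cM$. Conversely,
let $x$ lie in the union and take $v$ from Lemma \ref{l:near}. By (S),
$\exp tv\in M_o^H$ for small $t\neq0$, so $x\in\cM$. Also by (S), each isotropy
group of $G_x$ on $\nu_x$ occurs in $M$. It therefore contains a $G$-conjugate
of $H$ and cannot be a proper subgroup of $H$. So $G_v=H$ equals any principal
isotropy group of the slice representation that it contains.
\end{proof}

The rest of the information comes from linear actions. The farthest point
appears in part (a) of the next lemma, which replaces the diameter argument of
\cite{GS}.

\begin{lemma}\label{l:far}
Let a compact Lie group $K$ act orthogonally on a Euclidean space $V$ with
principal isotropy group $H$, and let $L$ be the normalizer of $H$ in $K$.
\begin{itemize}
\item[(a)] If $L=H$, then $K=H$.
\item[(b)] The conditions $V^H=V$, $L=K$ and $L^\circ=K^\circ$ are equivalent.
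\end{itemize}
\end{lemma}

\begin{proof}
Fix $v\in V$ with $K_v=H$.

(a) Let $kv$ be a point of $Kv$ farthest from $v$. It minimizes
$\langle v,\cdot\,\rangle$ on $Kv$, so $v$ is normal to the orbit at $kv$. By
(P), $K_{kv}=kHk^{-1}$ fixes $v$. Thus $kHk^{-1}\subset H$, that is, $k\in L$.
If $L=H$, the farthest point is $v$ itself, so $Kv=\{v\}$ and $K=H$.

(b) If $V^H=V$, then $H$ is the kernel of the representation, so $L=K$, and
hence $L^\circ=K^\circ$. If $L^\circ=K^\circ$, then $K^\circ v\subset V^H$, so
$V^H$ contains the tangent space to $Kv$ at $v$. By (P) it contains the normal
space as well, and so $V^H=V$.
\end{proof}

We can now compare the action on the core with the given one.

\begin{proposition}\label{p:orbits}
The inclusion induces a homeomorphism $\cM/\cG\to M/G$. In particular,
$Gx\cap\cM=Nx$ for $x\in\cM$. Moreover, a point $x\in\cM$ lies in $M_o$ if and
only if $N\cap G_x=H$.
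\end{proposition}

\begin{proof}
The compact set $G(\cM)$ contains the dense set $M_o$, so the core meets every
orbit. Suppose that $x$ and $gx$ both lie in $\cM$. By Proposition
\ref{p:core}, both $H$ and $g^{-1}Hg$ are principal isotropy groups of $G_x$ on
$\nu_x$. By (P), $g^{-1}Hg=kHk^{-1}$ for some $k\in G_x$. Then $gk\in N$ and
$gx=gkx\in Nx$. So our map is a continuous bijection of compact Hausdorff
spaces. The last claim is Lemma \ref{l:far}(a) for the slice representation at
$x$, where $K=G_x$ and $L=N\cap G_x$; its converse is obvious.
\end{proof}

\begin{remark}\label{r:metric}
The homeomorphism is an isometry for the orbital metrics, as shown in
\cite{GS}. The theorem does not need this, but it follows quickly. A shortest
geodesic from $x\in\cM$ to an orbit $Gy$ realizes the distance between $Gx$ and
$Gy$, so its initial vector $u$ lies in $\nu_x$. By Proposition \ref{p:core}
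and (P), we may move it by an element of $G_x$ so that $H\subset G_u$. The
geodesic then lies in $M^H$, hence in $\cM$, and if $y\in\cM$ it ends in $Ny$.
So the distance from $Nx$ to $Ny$ within $\cM$ is at most that from $Gx$ to
$Gy$ in $M$. The opposite inequality is clear.
\end{remark}

\section{The resolution by the core}

The core group acts freely on $\cM\times G/H$ by
$(x,gH)\cdot nH=(n^{-1}x,gnH)$. The quotient
\begin{equation}
\rM=(\cM\times G/H)/\cG
\end{equation}
is the \textit{resolution} of $M$. We write its points as $[x,g]$, so that
$[nx,g]=[x,gn]$ for $n\in N$. It is a closed $G$-manifold under
$g'[x,g]=[x,g'g]$, and a bundle over $G/N$ with fiber $\cM$. The smooth map
\begin{equation}
F:\cM\times G/H\to M,\qquad F(x,gH)=gx,
\end{equation}
descends to a smooth $G$-map
\begin{equation}
f:\rM\to M,\qquad f[x,g]=gx,
\end{equation}
which is onto by Proposition \ref{p:orbits}. Here is the resolution theorem,
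with its parts numbered as in \cite[\S2]{GS}.

\begin{theorem}[Grove--Searle]\label{t:main}
Let $(\rM)_o$ be the regular part of $\rM$, and let $x\in\cM$.
\begin{enumerate}
\item $f$ maps $(\rM)_o$ $G$-diffeomorphically onto $M_o$.
\item $f$ maps the core of $\rM$ $\cG$-diffeomorphically onto $\cM$.
\item $f$ induces a homeomorphism $\rM/G\to M/G$.
\item The isotropy group of $[x,1]$ is $N\cap G_x$, the normalizer of $H$ in
$G_x$.
\item The differential of $F$ at $(x,H)$ is onto if and only if
\begin{equation*}\tag{$*$}
T_x(\cM)+T_xGx=T_xM.
\end{equation*}
\item The conditions $(*)$, $G_x\subset N$ and $G_x^\circ=(N\cap G_x)^\circ$
are equivalent. If they hold at every point of $\cM$, then $f$ is a
$G$-diffeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $[x,g]=[x,1]$ exactly when $g\in N$ and $gx=x$, which is (4). Since
$\rM/G=\cM/\cG$, Proposition \ref{p:orbits} gives (3). The differential in (5)
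is $(u,X+\fh)\mapsto u+X\cdot x$, and (5) follows.

The splitting $T_xM=T_xGx\oplus\nu_x$ is $H$-invariant and
$T_x(\cM)=(T_xM)^H$, so the left side of $(*)$ is $T_xGx\oplus\nu_x^H$. Thus
$(*)$ says that $\nu_x^H=\nu_x$. By Proposition \ref{p:core}, Lemma
\ref{l:far}(b) applies to the slice representation, and it gives the
equivalences in (6).

Now let $U\subset M$ be open and invariant, with $G_x\subset N$ for all
$x\in U\cap\cM$. By (3), the preimage of the orbit of such an $x$ is the orbit
of $[x,1]$, and by (4) the two points have the same isotropy group. So
$f:f^{-1}(U)\to U$ is bijective. By (5), the equivalences just proved, and
equivariance, it is also a submersion, hence a diffeomorphism. Taking $U=M$
completes (6).

By (4), every isotropy group of $\rM$ contains a conjugate of $H$. By the last
claim of Proposition \ref{p:orbits}, it is conjugate to $H$ exactly at the
points of $f^{-1}(M_o)$. So $H$ is principal for $\rM$ and
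$(\rM)_o=f^{-1}(M_o)$. Taking $U=M_o$ gives (1).

Finally, $\iota(x)=[x,1]$ embeds $\cM$ in $\rM$ as a fiber over $G/N$. It is
$N$-equivariant and $f\circ\iota$ is the inclusion. By (1), the points of $\rM$
with isotropy group $H$ are those of $\iota(M_o^H)$. The closure of this set is
$\iota(\cM)$, which proves (2).
\end{proof}

\begin{remark}
By (3) and (4), the fiber of $f$ over $x\in\cM$ is $G_x/(N\cap G_x)$. In
particular, the sufficient condition in (6) is also necessary.
\end{remark}

\begin{example}
Let $G=O(2)$ act on $\mathbb{RP}^2$ through the first two coordinates. Then $H$
is generated by $\operatorname{diag}(1,-1)$, and $N$ is the diagonal subgroup.
The set $M^H$ consists of the projective line through $[e_1]$ and $[e_3]$,
which is the core, and the point $[e_2]$. At $[e_2]$ the principal isotropy
group of the slice is generated by $\operatorname{diag}(-1,1)$, and is not $H$.
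The points $[e_1]$ and $[e_2]$ lie on one $G$-orbit but not on one $N$-orbit,
so the core cannot be replaced by $M^H$ in Propositions \ref{p:core} and
\ref{p:orbits}. The resolution is a Klein bottle, and $f$ collapses one circle
to the fixed point $[e_3]$.
\end{example}

Two consequences drawn in \cite{GS} are immediate.

\begin{corollary}
If all orbits have the same dimension, then $f$ is a $G$-diffeomorphism. If
$\cG$ is trivial, then $M$ is $G$-diffeomorphic to $\cM\times G/H$.
\end{corollary}

\begin{proof}
In the first case $G_x^\circ=H^\circ\subset N$ for $x\in\cM$, and (6) applies.
In the second, Proposition \ref{p:orbits} gives $M=M_o$, so
$M\cong\rM=\cM\times G/H$ by (1).
\end{proof}

We close by noting that the proof also covers proper isometric actions on
complete connected manifolds. There (S), (P) and (F) still hold \cite{AB},
isotropy groups are compact, and orbits are closed, so the shortest paths used
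above exist. The compactness of $M$ and $G$ was otherwise used only to see that
$\cM/\cG\to M/G$ is onto and has a continuous inverse. The argument of Remark
\ref{r:metric} gives both.

\end{document}
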